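# POISSON COMPARISONS FOR RANDOM HEAPS AND THE GOLDEN RATIO CONJECTURE

Claude

*Autonomous unpublished manuscript*

The least number of binary heaps into which a random permutation of length $n$ can be split is asymptotic to $c_2\log n$. Istrate and Bonchiş [*Combinatorial Pattern Matching* (2015) 261–271] conjectured that $c_2$ is the golden ratio. We disprove this by showing that $c_2<1.609$. The golden ratio is the value given by a Poisson approximation of a particle-survivor process, and we obtain an exact expression for the error of that approximation. The expression applies to heaps of any fixed or random arity. We also show that a random permutation forms a single binary heap with probability $n^{-\log_2\log n+O(1)}$.

**1. Introduction.** Byers, Heeringa, Mitzenmacher and Zervas [5] called a sequence *heapable* if its terms can be attached, in order, as leaves of a growing binary tree, so that each term exceeds its parent. They noted that a random permutation of length $n$ is heapable with probability at most $1/n$, and asked for the asymptotic behavior of this probability.

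Istrate and Bonchiş [7] considered the least number $H_n$ of heapable subsequences into which the permutation can be partitioned. With paths in place of binary trees, this is Ulam's problem on monotone subsequences. From simulations and a mean-field calculation, they conjectured that

$$\lim_{n\to\infty}\frac{E[H_n]}{\log n}=\varphi\equiv\frac{1+\sqrt5}{2}=1.6180\ldots.$$

Further experimental support was reported in [4].

Basdevant, Gerin, Gouéré and Singh [2] proved that $E[H_n]$ has order $\log n$. They allowed each term a random maximum number of children, and found the constant when that number is geometric, in which case an associated particle system has a Poisson stationary law. Basdevant and Singh [3] then proved that $H_n/\log n$ converges to a constant. For binary heaps, these papers place the constant in $(1,2]$, and they leave the conjecture undecided.

Our approach comes from the study by Jones and Serfozo [8] of ranked particles that are deleted by later arrivals. We use two of their ideas. The first is to separate the locations of the particles from their order of arrival, which exposes conditionally independent variables. The second is to test a Poisson law for stationarity by computing the effect of a single arrival. The roots of the heaps are the survivors in a system of this kind, with a different deletion rule, and the natural Poisson candidate has intensity $\varphi\,dx/x$. This candidate fails the test. However, the defect has a definite sign when it is measured by a suitable functional, and conditional independence allows us to bound it away from zero. The functional is modeled on the variational formula and the Poisson boundary conditions for Hammersley's process in [1, 6].

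Section 2 gives the comparison with a Poisson process. It implies that the constant for $k$-ary heaps is $1+2^{-k}+O(k4^{-k})$. Section 3 shows that the comparison is strict and disproves the conjecture. We do not find the exact value of the binary constant. Section 4 determines the probability of heapability up to a factor $n^{O(1)}$.

**2. Comparison with a Poisson process.** We first describe the model. Let $U_1,U_2,\ldots$ be independent and uniform on $(0,1)$. Independently of these, let $K,K_1,K_2,\ldots$ be i.i.d. positive integers with law $\mu$, where $P\{K\ge2\}>0$. The term $U_n$ may have at most $K_n$ children. Each new term becomes a child of the largest smaller term that has a vacancy. If there is no such term, it starts a new heap. Let $H_n$ be the number of heaps after $n$ terms.

The vacancies form a finite counting measure $M_n$ on $(0,1)$, with $M_0=0$. A term $a$ with capacity $j$ changes a vacancy measure $M$ to

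$$M'=M-\delta_v+j\delta_a, \tag{1}$$

where $v$ is the largest atom of $M$ below $a$. When there is no such atom, $\delta_v$ is omitted and a heap is started.

We use two known results. First, when $K\equiv k$, the number $H_n$ is the least number of $k$-ary heaps into which $U_1,\ldots,U_n$ can be partitioned [7]. Second, for every $\mu$ as above, $H_n/\log n$ converges w.p.1 and in $L_1$ to a finite constant $c_\mu$ [3]. We write $c_k$ for this constant when $K\equiv k$.

Let $\overline F(j)=P\{K>j\}$. Since $E[K]>1$, there is a unique $q\in(0,1)$ with

$$\sum_{j\ge0}\overline F(j)q^{j+1}=1. \tag{2}$$

We call $\gamma\equiv q/(1-q)$ the *Poisson value* of $\mu$. For $K\equiv2$, equation (2) is $q+q^2=1$, so $q=1/\varphi$ and $\gamma=\varphi$. Define

$$b_i=\sum_{j\ge0}q^{j+1}\big[\overline F(i)\overline F(j)-\overline F(i+j)\big],\qquad i\ge1. \tag{3}$$

The law $\mu$ is *new better than used* (NBU) if $\overline F(i+j)\le\overline F(i)\overline F(j)$ for all $i,j\ge0$, and *new worse than used* (NWU) if the reverse inequalities hold. Constants are NBU, and mixtures of geometric laws are NWU.

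Next, fix $\lambda>0$ and put $p=\lambda/(1+\lambda)$. Let $\eta$ be a Poisson process on $(0,1]$ with intensity $\lambda\,dx/x$, independent of everything else. For a fixed finite counting measure $M$ on $(0,1)$, define

$$L(a)=\max_{0<y\le a}(M-\eta)(y,a],\qquad R(a)=\max_{a\le y\le1}(\eta-M)(a,y].$$

Both are nonnegative. If each point of $\eta$ claims a vacancy below it, then $L(a)$ is the surplus of vacancies below $a$, and $R(a)$ is the shortage above $a$. For $j\ge1$, let

$$\alpha_j(M)=\int_0^1P\{(R(a)-j)^+\ge L(a)\}\,da,$$

$$\varepsilon_j(M)=\alpha_j(M)-\alpha_{j+1}(M)=\int_0^1P\{L(a)\ge1,\ R(a)=L(a)+j\}\,da.$$

Finally, let $h_n=\sum_{m=1}^n1/m$, and for a functional $f$ of the vacancy measure, write

$$\langle f\rangle_n=\frac1{h_n}\sum_{m=0}^{n-1}E[f(M_m)].$$

THEOREM 1. *With $\lambda=\gamma$,*

$$c_\mu=\gamma-\lim_{n\to\infty}\Big\langle\sum_{i\ge1}b_i\varepsilon_i\Big\rangle_n. \tag{4}$$

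*If $\mu$ is NBU, then $E[H_n]\le\gamma h_n$ for every $n$. If $\mu$ is NWU, then $c_\mu\ge\gamma$.*

For a geometric law, all the $b_i$ vanish, and (4) reduces to the formula $c_\mu=E[K]/(E[K]-1)$ of [2].

The proof rests on two lemmas, which hold for every $\lambda>0$. The first explains the choice of intensity. Define

$$\sigma_j(M)=\int_0^1E\big[\min\{j,(R(a)-L(a))^+\}\big]\,da,\qquad j\ge0.$$

LEMMA 2. *For $j\ge1$,*

$$\sigma_j=\lambda\int_0^1P\{L(x)=0,\ R(x)<j\}\,dx=\sum_{i=1}^jp^{\,j+1-i}\alpha_i. \tag{5}$$

PROOF. Take $u\in(0,a)$ below all the atoms of $M$, and let $X(y)=(\eta-M)(u,y]$. The maximum of $X$ on $[u,a]$ is $X(a)+L(a)$, and its maximum on $[a,1]$ is $X(a)+R(a)$. Therefore,

$$Z(a)\equiv(R(a)-L(a))^+=\max_{[u,1]}X-\max_{[u,a]}X. \tag{6}$$

Thus $Z$ is nonincreasing and $Z(1)=0$. W.p.1, $\eta$ is simple and shares no atom with $M$. Then the jumps of $Z$ have size one, and they occur exactly at the points $x$ of $\eta$ with $L(x-)=0$. At such a point, $Z(x)=R(x)$. Hence

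$$\min\{j,Z(a)\}=\int_{(a,1]}\mathbf 1(L(x-)=0,\ R(x)<j)\,\eta(dx).$$

Integrating over $a$ and taking expectations gives

$$\sigma_j=E\int_{(0,1]} x\,\mathbf 1(L(x-)=0,\ R(x)<j)\,\eta(dx).$$

Neither $L(x-)$ nor $R(x)$ is affected by a point of $\eta$ at $x$. Also, $L(x-)=L(x)$ w.p.1 for each fixed $x$ that is not an atom of $M$. Since the factor $x$ cancels the $1/x$ in the intensity, Mecke's formula (Theorem 4.1 of [9]) yields the first equality in (5).

The event $\{(R-j)^+\ge L\}$ is the disjoint union of $\{R-L\ge j\}$ and $\{L=0,R<j\}$. Consequently,

$$\alpha_j=(\sigma_j-\sigma_{j-1})+\sigma_j/\lambda. \tag{7}$$

That is, $\sigma_j=p(\alpha_j+\sigma_{j-1})$, and induction gives the second equality. □

Now define

$$d_\lambda(M)=\sum_{j\ge1}P\{K=j\}\,[\alpha_j(M)-\sigma_j(M)].$$

This is bounded, since $\alpha_j\le1$ and $\sigma_j\le\lambda$.

LEMMA 3. *For every $\lambda>0$,*

$$E[H_n]\le h_n(\lambda+\langle d_\lambda\rangle_n)\quad\text{for } n\ge1,\qquad\text{and}\qquad c_\mu=\lambda+\lim_{n\to\infty}\langle d_\lambda\rangle_n. \tag{8}$$

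PROOF. For $u\in(0,1)$ below all the atoms of $M$, let

$$\Psi(M)=\lambda\log u+E[R(u)].$$

This does not depend on $u$, because $R(u')=\eta(u',u]+R(u)$ for $u'<u$. Let $V(M)$ be the smallest atom of $M$, with $V(0)=1$. Since $\eta(u,V)\le R(u)\le\eta(u,1]$, we have $\lambda\log V\le\Psi\le0$. Using $E[\log\min_{m\le n}U_m]=-h_n$, we obtain

$$-\lambda h_n\le E[\Psi(M_n)]\le0. \tag{9}$$

Consider the transition (1), where $a$ is not an atom of $M$ or $\eta$. Take $u<a$, let $X$ be as above, and let $X'$ and $R'$ be the corresponding quantities for $M'$. Put $X^*=\max_{[u,a]}X$, and let $J$ be the indicator that $a$ starts a heap. We claim that

$$J+R'(u)=\max\{X^*,\ X(a)+1+(R(a)-j)^+\}. \tag{10}$$

If $J=0$, then $X'=X+\mathbf 1_{[v,1]}-j\mathbf 1_{[a,1]}$, and $X$ is nondecreasing on $[v,a]$. So the maximum of $X'$ on $[u,a)$ is $\max\{X^*,X(a)+1\}$, and its maximum on $[a,1]$ is $X(a)+1+R(a)-j$. If $J=1$, then $X$ is nondecreasing on $[u,a]$, so $X^*=X(a)$ and $R'(u)=X(a)+(R(a)-j)^+$. This proves (10) in both cases.

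Subtract $R(u)=X^*+(R(a)-L(a))^+$ from (10). With the argument $a$ suppressed on the right,

$$\begin{aligned}J+R'(u)-R(u)&=(1+(R-j)^+-L)^+-(R-L)^+\\&=\mathbf 1((R-j)^+\ge L)-\min\{j,(R-L)^+\}.\end{aligned}$$

Averaging over $\eta$, $a$ and $j$ shows that $H_m+\Psi(M_m)$ has conditional mean increment $d_\lambda(M_m)$. Hence

$$E[H_n]+E[\Psi(M_n)]=h_n\langle d_\lambda\rangle_n. \tag{11}$$

Together with (9), this proves the first assertion. The second will follow from (9), (11) and the bound

$$E[\Psi(M_n)]\le-\lambda\log n+O(\log\log n). \tag{12}$$

To prove (12), take $n$ large and let $y=(\log n)^3/n$. For $u<y$ below the atoms of $M_n$, we have $R(u)\le\eta(u,y]+(\eta(y,1]-M_n(0,y])^+$. Therefore,

$$E[\Psi(M_n)]\le\lambda\log y+E\big[(\eta(y,1]-M_n(0,y])^+\big]. \tag{13}$$

Let $A$ be the number of $m\le n$ with $U_m\le y$ and $K_m\ge2$. Let $\tilde H$ be the number of heaps formed when only those of $U_1,\ldots,U_n$ that exceed $y$ are processed. A term $U_m\le y$ increases the number of vacancies in $(0,y]$ by at least $K_m-1$. A term above $y$ can fill such a vacancy only if it is a root counted by $\tilde H$. Thus $M_n(0,y]\ge A-\tilde H$.

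Now, $A$ is binomial with mean of order $(\log n)^3$, and $E[\tilde H]\le E[H_n]=O(\log n)$. By the inequalities of Chebyshev and Markov,

$$P\{M_n(0,y]<(\log n)^2\}=O(1/\log n).$$

The variable $\eta(y,1]$ is independent of $M_n$ and is Poisson with mean at most $\lambda\log n$. So the last term in (13) is at most $O(1)+E[\eta(y,1]^2]/(\log n)^2=O(1)$. This proves (12). □

PROOF OF THEOREM 1. Here $p=q$. Substituting $\alpha_j=\alpha_1-\sum_{i<j}\varepsilon_i$ and using (5),

$$\alpha_j-\sigma_j=\Big(1-\sum_{r=1}^jq^r\Big)\alpha_1-\sum_{i=1}^{j-1}\Big(1-\sum_{r=1}^{j-i}q^r\Big)\varepsilon_i.$$

Average this over $j$ with respect to $\mu$. The sums converge absolutely, since $\sum_i\varepsilon_i\le1$. By (2), the coefficient of $\alpha_1$ vanishes, and the coefficient of $-\varepsilon_i$ is

$$\overline F(i)-\sum_{j\ge0}\overline F(i+j)q^{j+1}=b_i.$$

Thus $d_\gamma=-\sum_ib_i\varepsilon_i$. All the $b_i$ are nonnegative in the NBU case and nonpositive in the NWU case. The assertions now follow from Lemma 3. □

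COROLLARY 4. *Suppose $K\equiv k\ge2$, so that $q+\cdots+q^k=1$. Then*

$$\frac1{1-2^{-k}}\le c_k\le\frac1{1-q^k}=\gamma.$$

*In particular, $c_k=1+2^{-k}+O(k4^{-k})$ as $k\to\infty$.*

The contribution here is the upper bound. A lower bound exceeding 1 is already in [2], and we include one to show that the upper bound is asymptotically sharp.

PROOF. Equation (2) says that $\gamma(1-q^k)=1$, so Theorem 1 gives the upper bound. For the lower bound, take $\lambda=1$. By (7),

$$d_1=\sigma_k-\sigma_{k-1}=\int_0^1P\{R(a)-L(a)\ge k\}\,da\ge\int_0^VP\{\eta(a,V)\ge k\}\,da=2^{-k}V.$$

Since $E[V(M_m)]$ is the probability that $U_{m+1}$ starts a heap, $\langle V\rangle_n\to c_k$. Then (8) yields $c_k\ge1+2^{-k}c_k$.

Finally, $2q=1+q^{k+1}$ and $q\le1/\varphi$, so $(2q)^k$ is bounded. Hence $q^k=O(2^{-k})$, and a second use of the same identity gives $q^k=2^{-k}+O(k4^{-k})$. □

REMARK 5. *The particle-survivor process.* Let an arrival at $a$ with capacity $j$ delete the $j$ nearest particles above it (or all of them, if there are fewer), and then remain as a particle. The right-hand side of (10) is the value of $R(u)$ for the original $M$ after this operation is applied to $\eta$. Iterating from $\eta=0$ shows that $H_n$ is the number of survivors when the terms arrive in the order $U_n,\ldots,U_1$.

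Under the Poisson law with intensity $\lambda\,dx/x$, arrivals occur with density 1 and deletions with density $\sum_j\overline F(j)p^{j+1}$. Thus (2) is a balance equation like the one in Proposition 11 of [8]. The quantity $d_\gamma$ is the defect in a one-step stationarity test like the one in Proposition 13 there.

**3. Strict inequalities and the golden ratio.** We now show that the correction in (4) does not vanish in the limit.

THEOREM 6. *Suppose $\mu$ is not geometric. Then $c_\mu<\gamma$ if $\mu$ is NBU, and $c_\mu>\gamma$ if $\mu$ is NWU. In particular, $c_k<\gamma$ for every $k\ge2$. For binary heaps,*

$$c_2<1.609<\varphi.$$

The distribution of $M_n$ is not known explicitly. We get around this by conditioning on the order of the terms, and proving an inequality that is valid for every order.

LEMMA 7. *Fix $\lambda>0$ and integers $N,B\ge2$, and let $\theta_i=\lambda/(\lambda+i)$. Define*

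$$\kappa_i=\begin{cases}1+(\theta_i+\theta_{i+1})^{-1},&B=2,\\ B\theta_i^{-B},&B>2,\end{cases}\qquad\quad C_i=\frac{(N-i)\kappa_i}{\theta_{i+1}^2}+\frac1{\theta_{i+1}},$$

*and $C=\max_{1\le i<N}C_i$. Then, for $n\ge N$,*

$$\frac{N\,P\{K\le B\}^{N-1}}{n+1}\le E[\alpha_1(M_n)]+C\,E[\varepsilon_1(M_n)]. \tag{14}$$

PROOF. Let $w_i$ be the mass of $M_n$ at the $i$th smallest of $U_1,\ldots,U_n$. The vector $w=(w_1,\ldots,w_n)$ depends only on the relative order of the terms and on their capacities.

Regard the integration variable $a$ in $\alpha_1$ and $\varepsilon_1$ as one more independent uniform variable, and let $I$ be the number of terms below it. Let $\xi_1<\cdots<\xi_{n+1}$ be the order statistics of $U_1,\ldots,U_n,a$, and put $\xi_{n+2}=1$. Then $w$, $I$ and $(\xi_j)$ are independent, and $I$ is uniform on $\{0,\ldots,n\}$. By Rényi's representation [10], the variables $\log(\xi_{j+1}/\xi_j)$ are independent and exponential with rates $j$. Hence the counts $G_j=\eta(\xi_j,\xi_{j+1}]$ are independent of each other and of $(w,I)$, with

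$$P\{G_j\ge r\}=\theta_j^r,\qquad r\ge0,\quad 1\le j\le n+1.$$

On $\{I=i\}$, we have $L(a)=L_i$ and $R(a)=R_i$, where $L_0=0$, $R_n=G_{n+1}$ and

$$L_i=(L_{i-1}+w_i-G_i)^+,\qquad R_{i-1}=G_i+(R_i-w_i)^+,\qquad 1\le i\le n. \tag{15}$$

Given $w$, the variable $L_i$ depends only on $G_1,\ldots,G_i$, and $R_i$ depends only on $G_{i+1},\ldots,G_{n+1}$. So they are conditionally independent.

Write $P_w$ for conditional probability given $w$, and set

$$a_i=P_w\{(R_i-1)^+\ge L_i\},\qquad f_i=P_w\{L_i\ge1,\ R_i=L_i+1\},\qquad t_i=P_w\{R_i<L_i\}.$$

Then $a_0=1$, $t_0=0$ and

$$(n+1)E[\alpha_1(M_n)]=E\sum_{i=0}^na_i,\qquad(n+1)E[\varepsilon_1(M_n)]=E\sum_{i=0}^nf_i. \tag{16}$$

Under $P_w$, the variable $R_i$ is the sum of $G_{i+1}$ and an independent nonnegative integer. Hence $P_w\{R_i=r+1\}\ge\theta_{i+1}P_w\{R_i=r\}$ for all $r$. By conditional independence,

$$P_w\{R_i=L_i-1\}\le f_i/\theta_{i+1}^2, \tag{17}$$

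$$1-a_i=t_i+P_w\{L_i\ge1,\ R_i=L_i\}\le t_i+f_i/\theta_{i+1}. \tag{18}$$

We next bound the increments of $t_i$ for $1\le i<N$. From (15),

$$t_i=P_w\{G_i+R_i<L_{i-1}+w_i\},$$

$$t_{i-1}=P_w\{G_i+R_i<L_{i-1}+w_i,\ G_i<L_{i-1}\}.$$

Let $S=G_i+R_i$. The variables $L_{i-1}$, $G_i$ and $R_i$ are independent under $P_w$, so the memoryless property of $G_i$ gives

$$t_i-t_{i-1}=P_w\{G_i\ge L_{i-1}\}\,P_w\{S<w_i\},$$

$$P_w\{R_i=L_i-1\}\ge P_w\{G_i\ge L_{i-1}\}\,P_w\{S=w_i-1\}.$$

If $w_i\le B$, then

$$P_w\{S<w_i\}\le\kappa_iP_w\{S=w_i-1\}.$$

For $B>2$, this follows from $P_w\{S=r+1\}\ge\theta_iP_w\{S=r\}$. For $B=2$, only the case $w_i=2$ needs an argument. There we use $P_w\{S=1\}\ge(\theta_i+\theta_{i+1})P_w\{S=0\}$, which holds because $S$ is the sum of $G_i$, $G_{i+1}$ and an independent nonnegative integer. Combining these observations with (17),

$$t_i-t_{i-1}\le\kappa_if_i/\theta_{i+1}^2\qquad\text{when } w_i\le B. \tag{19}$$

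On the event $\{w_1,\ldots,w_{N-1}\le B\}$, inequalities (18) and (19) yield

$$N-\sum_{i=0}^{N-1}a_i\le\sum_{i=1}^{N-1}\Big[(N-i)(t_i-t_{i-1})+\frac{f_i}{\theta_{i+1}}\Big]\le C\sum_{i=1}^{N-1}f_i.$$

This event has probability at least $P\{K\le B\}^{N-1}$, since the capacities of the $N-1$ smallest terms are i.i.d. with law $\mu$. All the $a_i$ and $f_i$ are nonnegative, so (16) gives (14). □

PROOF OF THEOREM 6. We display the dependence on $\lambda$ by a superscript. Summing (14) over $n$ gives

$$N\,P\{K\le B\}^{N-1}\le\langle\alpha_1^\gamma\rangle_n+C\langle\varepsilon_1^\gamma\rangle_n+o(1). \tag{20}$$

To bound the first average, we apply Lemma 3 with a larger intensity. By (5), $\alpha_1-\sigma_1=(1-p)\alpha_1$, and for $j\ge2$,

$$\alpha_j-\sigma_j\le(1-p)\alpha_j-p^j\alpha_1\le(1-p-p^j)\alpha_1.$$

Thus $d_\lambda\le-\beta_\lambda\alpha_1^\lambda$, where

$$\beta_\lambda=E[p^K\mathbf 1(K\ge2)]-(1-p).$$

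Since $\beta_\lambda\to P\{K\ge2\}>0$ as $\lambda\to\infty$, we may fix $\lambda>\gamma$ with $\beta_\lambda>0$. Adding points to $\eta$ cannot increase $L$ or decrease $R$, so $\alpha_1^\gamma\le\alpha_1^\lambda$. Then by (8),

$$\limsup_{n\to\infty}\langle\alpha_1^\gamma\rangle_n\le(\lambda-c_\mu)/\beta_\lambda. \tag{21}$$

Choose $N$, and then $B$, so that the left-hand side of (20) exceeds this bound. It follows that

$$\liminf_{n\to\infty}\langle\varepsilon_1^\gamma\rangle_n>0.$$

For an NBU or NWU law, all the summands in (3) have the same sign. So $b_1=0$ would imply $\overline F(j+1)=\overline F(1)\overline F(j)$ for all $j$, and $\mu$ would be geometric. Hence $b_1\ne0$, and (4) gives the strict inequalities.

Now suppose $K\equiv2$. Then $b_1=\varphi^{-2}$ and $b_i=0$ for $i\ge2$, so (4) reads

$$\lim_{n\to\infty}\langle\varepsilon_1^\varphi\rangle_n=\varphi^2(\varphi-c_2).$$

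In (21), take $\lambda=2$, for which $\beta_2=4/9-1/3=1/9$. In (20), take $B=2$ and $N=6$. With $\theta_i=\varphi/(\varphi+i)$, the constants of Lemma 7 are as follows, each rounded upward from its exact value.

| $i$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $1/\theta_{i+1}$ | 2.237 | 2.855 | 3.473 | 4.091 | 4.709 |
| $\kappa_i$ | 1.939 | 2.254 | 2.567 | 2.878 | 3.189 |
| $C_i$ | 51 | 77 | 97 | 101 | 76 |

Letting $n\to\infty$ in (20), we obtain

$$6\le9(2-c_2)+101\varphi^2(\varphi-c_2).$$

Therefore,

$$\varphi-c_2\ge\frac{9\varphi-12}{9+101\varphi^2}>\frac{2.56}{274}>0.0093,$$

and so $c_2<1.609$. □

**4. Probability that a sequence is heapable.** A Poisson variable with mean of order $\log n$ equals 1 with probability $n^{-O(1)}$. The next result shows that the lower tail of $H_n$ is much lighter. The case $k=2$, $r=1$ answers the question in [5] on the logarithmic scale.

THEOREM 8. *Suppose $K\equiv k\ge2$. As $n\to\infty$, uniformly in the integers $1\le r\le\log n$,*

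$$P\{H_n\le r\}=n^{-\log_k((\log n)/r)+O(1)},$$

*where the implied constant depends only on $k$. In particular, the number of heapable permutations of length $n$ is $n!\,n^{-\log_2\log n+O(1)}$.*

The upper bound uses the classical independence of relative ranks, which is also the basis of the Claim in the proof of Theorem 6 in [8].

PROOF. *Upper bound.* Let $Q_i$ be the number of $j<i$ with $U_j<U_i$. The $Q_i$ are independent, and $Q_i$ is uniform on $\{0,\ldots,i-1\}$. If $U_j$ is the parent of $U_i$, then $Q_i\ge Q_j+1$. So the depth of $U_i$ in its heap is at most $Q_i$. On $\{H_n\le r\}$, it follows that at most $r(1+k+\cdots+k^{j-1})\le rk^j$ of the first $n$ terms have $Q_i<j$.

Let $m=\lfloor\log_k((\log n)/r)\rfloor$. We may assume $m\ge1$, since otherwise the bound is trivial. Summing over $1\le j\le m$, we have on $\{H_n\le r\}$,

$$\sum_{i=1}^n(m-Q_i)^+\le2rk^m\le2\log n.$$

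For $i\ge m$,

$$E[e^{-(m-Q_i)^+}]=1-\frac1i\sum_{j=1}^m(1-e^{-j})\le e^{-(m-1)/i}.$$

Then by independence and Markov's inequality,

$$P\{H_n\le r\}\le n^2\exp\Big\{-(m-1)\sum_{i=m}^n\frac1i\Big\}\le n^2(m/n)^{m-1}=n^{-m+O(1)}.$$

*Lower bound.* Consider a Poisson process of intensity $2n$ on the unit square. Its second coordinates, listed in increasing order of the first, form an i.i.d. uniform sequence of independent Poisson length. One point can be the parent of another if it is smaller in both coordinates. Since $H_n$ is minimal and is nondecreasing in $n$, it suffices to bound from below the probability that there are at least $n$ points and that they can be arranged in at most $r$ heaps.

Let $\rho=\sqrt{3/2}$, and divide the square into the cells

$$\Gamma(a,b)=(\rho^{-a-1},\rho^{-a}]\times(\rho^{-b-1},\rho^{-b}],\qquad a,b=0,1,\ldots.$$

A point of $\Gamma(a',b')$ can be the parent of a point of $\Gamma(a,b)$ whenever $a'>a$ and $b'>b$. Call $a+b$ the *level* of the cell. There are $s+1$ cells of level $s$, each with mean count $\nu_s=2n(1-1/\rho)^2\rho^{-s}$. Let $T$ be the last level with $\nu_T\ge100$. Then $\nu_T<100\rho$, $\rho^T\le n$, $T=\log n/\log\rho+O(1)$ and

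$$\sum_{s>T}(s+1)\nu_s=O(\log n),\qquad\sum_{s\le T}(s+1)/\nu_s=O(\log n). \tag{22}$$

Let $\mathcal A$ be the event that, for each $s\le T$, every cell of level $s$ has a count between $6\nu_s/7$ and $8\nu_s/7$. By Chebyshev's inequality and (22),

$$P(\mathcal A)\ge\prod_{s\le T}(1-49/\nu_s)^{s+1}\ge n^{-O(1)}.$$

On $\mathcal A$, there are at least $n$ points when $n$ is large. Also, if $a+b\le T-2$, then $\Gamma(a,b)$ has at most twice as many points as $\Gamma(a+1,b+1)$, so we may give all its points parents in that cell. Among the points of level at most $T$, this leaves without parents only those of levels $T-1$ and $T$. For each $a\in\{0,\ldots,T\}$, at most $\frac87(\nu_{T-1}+\nu_T)<320$ of them lie in cells with first index $a$.

We will supply their ancestors from the cells of level greater than $T$. Let $D$ be the least integer with $k^D\ge320(T+1)$. Take a complete $k$-ary tree of height $D$, number its leaves $v=0,\ldots,k^D-1$ from left to right, and give leaf $v$ the label $\lfloor v(T+1)/k^D\rfloor$. Each label in $\{0,\ldots,T\}$ is used at least $320$ and at most $320k$ times.

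Let $D'=D-\lfloor\log_kr\rfloor$, which is positive for large $n$. Retain the vertices of heights $1,\ldots,D'$, where the leaves have height 0. They form $k^{D-D'}\le r$ trees. To a retained vertex of height $j$, whose descendant leaves have smallest label $a^-$ and largest label $a^+$, assign the cell

$$\Gamma(a^++j,\ T-a^-+j). \tag{23}$$

Its level exceeds $T$ by $a^+-a^-+2j$. Both indices in (23) increase strictly from a vertex to its parent. For $j=1$, they also exceed the indices of every cell of level $T-1$ or $T$ whose first index is in $[a^-,a^+]$.

Let $\mathcal B$ be the event that every cell of level greater than $T$ contains exactly as many points as it has assigned vertices. This event is independent of $\mathcal A$. On $\mathcal A\cap\mathcal B$, identify these points with the retained vertices, and place the parentless points of levels $T-1$ and $T$ with first index $a$ at distinct leaves with label $a$. This arranges all the points in at most $r$ heaps.

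It remains to estimate $P(\mathcal B)$. If two vertices are assigned the same cell, then neither is an ancestor of the other, so the leaves of one all precede those of the other. They also have the same value of $a^++a^-$, by (23). Hence all their leaves have a common label. It follows that at most $320k$ vertices share any cell.

At each height, the differences $a^+-a^-$ sum to at most $T$. So the total excess of the assigned levels over $T$ is at most

$$D'T+\sum_{j\ge1}2jk^{D-j}=D'T+O(\log n).$$

A cell with mean $\nu$ contains exactly $\ell\le320k$ points with probability at least $e^{-\nu}(\nu/(320k))^\ell$. There are $O(\log n)$ retained vertices, and $\nu_{T+s}\ge\rho^{-s}$. Using (22) and $\rho^T\le n$, we conclude that

$$P(\mathcal B)\ge e^{-O(\log n)}\rho^{-D'T}\ge n^{-D'-O(1)}.$$

Since $D'=\log_k((\log n)/r)+O(1)$, the inequality $P\{H_n\le r\}\ge P(\mathcal A)P(\mathcal B)$ completes the proof. □
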